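\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\slq}{\mathrm{sl}_{\Q}}
\newcommand{\tb}{\mathrm{tb}}

\begin{document}

\title[Bennequin type inequalities from the triangle inequality]{Bennequin type inequalities in lens spaces from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornwell proved that an invariant of lens space links which obeys two skein inequalities bounds the maximal self-linking number, provided that it does so on a family of trivial links. We give a short proof. We draw the columns of a grid diagram as chords of a disk and examine a counterexample whose chords have the least total length.
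\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The self-linking number of a transverse link in the standard contact sphere $(S^3,\xi_{st})$ is bounded above in terms of the link type. The first such bound is Bennequin's \cite{Bnn}. Another, in terms of the HOMFLY polynomial, follows from the braid inequality of Franks and Williams \cite{FW} and Morton \cite{M}; see \cite{FT}. Building on work of Rutherford \cite{Ruth}, Ng \cite{Ng} isolated the property of the polynomial that is responsible for this bound. It is that a suitably normalized degree $i$ satisfies
\begin{equation}
\begin{aligned}
i(L_+)+1&\le\max\bigl(i(L_-)-1,\ i(L_0)\bigr),\\
i(L_-)-1&\le\max\bigl(i(L_+)+1,\ i(L_0)\bigr)
\end{aligned}
\label{eqn:skein}
\end{equation}
for every skein triple. Here $L_+$, $L_-$ and $L_0$ are oriented links that agree outside a ball, in which they have a positive crossing, a negative crossing and the oriented smoothing. Ng showed that an integer invariant with this property bounds the self-linking number of all links as soon as it does so for unlinks.

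In other contact manifolds, Bennequin's bound was extended by Eliashberg \cite{E}, and then by Baker and Etnyre \cite{BE} to the rational self-linking number $\slq$. Cornwell \cite{C2} extended Ng's criterion to the lens space $L(p,q)$ with its universally tight contact structure $\xi_{UT}$. The unlinks are replaced by the \emph{trivial links} of \cite{C1}, one in each homotopy class. A trivial link $\tau$ comes with a grid diagram, and hence with a Legendrian representative. Let $T(\tau)$ be whichever transverse push-off of this representative has the larger self-linking number.

\begin{thm}[Cornwell \cite{C2}]
Suppose that a $\Q$-valued invariant $i$ of oriented links in $L(p,q)$ satisfies \eqref{eqn:skein}, and that $\slq(T(\tau))\le-i(\tau)$ for all trivial links $\tau$. Then every transverse representative $L_t$ in $(L(p,q),\xi_{UT})$ of an oriented link $L$ satisfies
\[\slq(L_t)\le-i(L).\]
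\label{thm:main}
\end{thm}

The purpose of this paper is to give a simpler proof. The only earlier proof we know is the one in \cite{C2}. It derives formulas for the classical invariants of a grid projection, and follows cusps and writhe through the various kinds of destabilization. Its induction rests on two results imported from \cite{C1}: a reduction lemma for grid diagrams \cite[Lemma 4.4]{C1}, and a complexity $\psi$ that decreases under resolutions.

We use none of these. We record a grid diagram as a word whose letters are chords of a round disk, and we measure it by the total Euclidean length of the chords. Smoothing two chords that cross shortens the word, and so does merging two chords with a common endpoint, in both cases by the triangle inequality. It follows that the letters of a shortest counterexample can be rearranged at will, and this quickly turns it into a trivial link. The facts we quote are the standard translations between grid diagrams, Legendrian links, transverse links and closed braids.

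Several of the ideas are borrowed. Commuting and resolving columns until a destabilization appears is Cornwell's strategy \cite{C1,C2}, and the way we combine \eqref{eqn:skein} with the writhe is Ng's. Viewing columns as arcs in the pages of an open book, and reading a closed braid from them, goes back to Cromwell \cite{Cr}; see also \cite{D,KN,NT}. Tovstopyat-Nelip \cite{TN} studied such braids and their Markov moves in lens spaces. That uncrossing two segments shortens them is folklore. What we add is the use of length as the only complexity, and the argument of Section \ref{sec:bounds} that it makes possible.

The proof shows that the particular choice of trivial links is immaterial (Theorem \ref{thm:general}). As in \cite{C2}, it also gives the Franks-Williams-Morton inequality for the HOMFLY polynomial $J_{p,q}(L)\in\Z[a^{\pm1},z^{\pm1}]$ constructed in \cite{C1}.

\begin{cor}[Cornwell \cite{C2}]
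Normalize $J_{p,q}$ by $J_{p,q}(\tau)=a^{p\,\slq(T(\tau))+1}$ for the unknot and for the trivial links $\tau$ without null-homotopic components. If $e(L)$ is the lowest exponent of $a$ in $J_{p,q}(L)$, then $\slq(L_t)\le(e(L)-1)/p$ for every transverse representative $L_t$ of $L$.
\label{cor:FWM}
\end{cor}

Section \ref{sec:prelim} recalls grid diagrams and the rational self-linking number. Section \ref{sec:braids} introduces words of chords and describes the effect of exchanging two columns or two rows. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:bounds}, and Section \ref{sec:comput} works out a small example.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Grid diagrams and trivial links in $L(p,q)$}
\label{subsec:grids}

Let $p\ge1$ and $q$ be coprime, and let $\omega=e^{2\pi\sqrt{-1}/p}$. The lens space $L(p,q)$ is the quotient of $S^3\subset\mathbb C^2$ by $g(u_1,u_2)=(\omega u_1,\omega^qu_2)$. With $\theta_j=\arg u_j$, the form $\alpha=|u_1|^2d\theta_1+|u_2|^2d\theta_2$ defines $\xi_{st}$, and it descends to define $\xi_{UT}$.

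Split $S^3$ into the solid tori $V=\{|u_2|\le|u_1|\}$ and $W=\{|u_2|\ge|u_1|\}$. On $V$ we use the coordinates $\theta_1$ and $\zeta=u_2/|u_1|$, where $\zeta$ ranges over the closed unit disk $\Delta$. Then
\[g(\theta_1,\zeta)=(\theta_1+2\pi/p,\ \rho\zeta),\]
where $\rho$ is the rotation of $\Delta$ by $2\pi q/p$. For $r\in\bd\Delta$ the circle $U_r=\{\zeta=r\}$ bounds a meridian disk of $W$, and this disk embeds in $L(p,q)$.

We describe a grid diagram in $L(p,q)$ by its lift. Thus a diagram $D$ of \emph{grid number} $n$ is a $g$-invariant marked grid on $\bd V$, with $pn$ rows on which $\theta_2$ is constant and $pn$ columns on which $\theta_1$ is constant. Every row and every column carries one $O$ and one $X$. The lifted link runs from $O$ to $X$ along each column, pushed into $V$, and from $X$ to $O$ along each row, pushed into $W$. An $O$ and an $X$ in the same place stand for a split unknot.

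Baker and Grigsby \cite[Section 4]{BG} associate to $D$ a Legendrian representative $\Lambda(D)$ of this link in $(L(p,q),\xi_{UT})$. (In their terminology, $D$ is a dual grid diagram.) They prove that every Legendrian link is Legendrian isotopic to some $\Lambda(D)$. The preimage of $\Lambda(D)$ in $S^3$ is the usual Legendrian link of the lifted diagram, and a coincident pair of markings gives a split unknot with $\tb=-1$.

\begin{defn}
A grid diagram is \emph{simple} if each of its components has grid number one, that is, occupies a single $g$-orbit of rows. Its \emph{type} is the multiset of the classes of its components in $H_1(L(p,q))\cong\Z/p$.
\end{defn}

The trivial link diagrams of \cite{C1,C2} consist of one simple diagram for each nonempty finite multiset in $\Z/p$, obtained by placing the components along a diagonal in a prescribed order. The trivial links are the links of these diagrams. The placement will play no role here.

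\subsection{Rationally null-homologous transverse links}
\label{subsec:transverse}

An oriented transverse link is \emph{positive} if $\alpha>0$ along it, and \emph{negative} if $\alpha<0$ along it. As in \cite{C2}, Theorem \ref{thm:main} covers both kinds. A Legendrian link $\Lambda$ has a positive push-off $T_+(\Lambda)$ and a negative push-off $T_-(\Lambda)$, and every positive transverse link is transversely isotopic to some $T_+(\Lambda)$ \cite{Et}. Writing $-\Lambda$ for $\Lambda$ with all orientations reversed, we have $T_+(-\Lambda)=-T_-(\Lambda)$.

The number $\slq(L_t)$ is the rational linking number of $L_t$ with its push-off along a nowhere zero section of $\xi_{UT}$ over a rational Seifert surface \cite{BE}. It does not change when all orientations are reversed. If $\wt L_t$ is the preimage of $L_t$ in $S^3$, then
\begin{equation}
\slq(L_t)=\tfrac1p\,\slk(\wt L_t).
\label{eqn:cover}
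\end{equation}
Indeed, the surface and the section pull back to $S^3$, and each intersection of the surface with the push-off lifts to $p$ intersections of the same sign.

\section{Chords, closed braids and $\slq$}
\label{sec:braids}

A \emph{chord} $a\to b$ is an oriented straight segment in $\Delta$ with \emph{tail} $a\in\bd\Delta$ and \emph{head} $b\in\bd\Delta$. We allow $a=b$, and then call the chord \emph{degenerate}. A column of a grid diagram determines the chord from the $\zeta$-coordinate of its $O$ to that of its $X$. So grid diagrams can be written in the following way.

\begin{defn}
Given a word $D=C_1\cdots C_n$ of chords, define $C_k$ for all $k\in\Z/pn$ by $C_{k+n}=\rho C_k$. We call $D$ a \emph{grid word} if these $pn$ chords have distinct tails, and their set of heads equals their set of tails. The points of this set are the \emph{rows} of $D$; they form $n$ orbits under $\rho$. The \emph{length} of $D$ is the sum of the Euclidean lengths of $C_1,\dots,C_n$.
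\end{defn}

The diagram depends only on the cyclic order of the rows, and their spacing matters only for the length. It is simple exactly when each chord has both of its ends in one orbit.

Regard $t=pn\,\theta_1/2\pi$ as time, so that $g(t,\zeta)=(t+n,\rho\zeta)$. A grid word defines a $g$-invariant closed braid $\wt B(D)$ in $V$. During a brief interval around time $k$, one strand crosses $\Delta$ along $C_k$. It then rests at the head of $C_k$ until the next chord with that tail comes up. If $C_k$ is degenerate, the strand rests there forever. The strands are disjoint, because resting strands lie on $\bd\Delta$ and a chord meets $\bd\Delta$ only at its ends. Let $B(D)$ be the image of $\wt B(D)$ in $L(p,q)$. Changing the spacing of the rows or of the times changes $B(D)$ by an isotopy through closed braids.

\begin{prop}
The link $B(D)$ is isotopic to $\Lambda(D)$. If $\wt B(D)$ has $m$ strands and writhe $w$ as a closed braid in $S^3$, then
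\[\slq\bigl(T_+(\Lambda(D))\bigr)=\frac{w-m}p.\]
\label{prop:formula}
\end{prop}

\begin{proof}
The braid is the link of the grid diagram, drawn with every row traversed in the direction of increasing $\theta_1$. This gives the first claim. For a grid diagram in $S^3$ without coincident markings, this closed braid represents the positive push-off of the associated Legendrian link \cite[Section 2.4]{KN}, \cite[Section 2.4]{NT}. Its self-linking number is $w-m$ by Bennequin's formula \cite{Bnn}, and we apply \eqref{eqn:cover}. Finally, a degenerate letter adds a split unknot, which lowers the left side by $1$. It also raises $m$ by $p$ and leaves $w$ unchanged.
\end{proof}

From now on $i$ is an invariant satisfying \eqref{eqn:skein}. Put
\[\delta(D)=\slq\bigl(T_+(\Lambda(D))\bigr)+i(\Lambda(D))=\frac{w-m}p+i(B(D)).\]
Our goal is to show that $\delta\le0$. Suppose that the braids of $D_+$, $D_-$ and $D_0$ differ, up to braid isotopy, by a positive crossing, a negative crossing and no crossing at one place in $L(p,q)$. Their lifts have the same $m$, and $w_\pm=w_0\pm p$. So \eqref{eqn:skein} says exactly that
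\begin{equation}
\delta(D_\pm)\le\max\bigl(\delta(D_\mp),\ \delta(D_0)\bigr).
\label{eqn:delta}
\end{equation}

\begin{lem}
Let $D=C_1\cdots C_n$ be a grid word, let $1\le k<n$, and let $D'$ be obtained by transposing $C_k$ and $C_{k+1}$.
\begin{enumerate}
\item[(a)] If the two chords are disjoint, then $\delta(D)=\delta(D')$.
\item[(b)] If they cross in the interior of $\Delta$, then $\delta(D)\le\max(\delta(D'),\delta(D_0))$.
\item[(c)] If they have a common endpoint, then $\delta(D)\le\delta(D_0)$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, $D_0$ is a strictly shorter grid word whose rows are among those of $D$.
\label{lem:columns}
\end{lem}

\begin{figure}[ht]
\[\begin{tikzpicture}[>=stealth,scale=0.8]
\foreach \x in {0,3.8,8.2,12} \draw[gray] (\x,0) circle (1);
\draw[thick,->] (225:1) -- (45:1);
\draw[thick,->] (315:1) -- (135:1);
\node at (225:1.3) {$a$}; \node at (45:1.3) {$b$};
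\node at (315:1.3) {$c$}; \node at (135:1.3) {$d$};
\node at (0.4,0) {$P$};
\node at (1.9,0) {$\rightsquigarrow$};
\begin{scope}[xshift=3.8cm]
\draw[thick,->] (225:1) -- (135:1);
\draw[thick,->] (315:1) -- (45:1);
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw[thick,->] (210:1) -- (90:1);
\draw[thick,->] (90:1) -- (330:1);
\node at (210:1.3) {$a$}; \node at (90:1.3) {$b$}; \node at (330:1.3) {$c$};
\end{scope}
\node at (10.1,0) {$\rightsquigarrow$};
\begin{scope}[xshift=12cm]
\draw[thick,->] (210:1) -- (330:1);
\end{scope}
\end{tikzpicture}\]
\caption{The shortenings in parts (b) and (c) of Lemma \ref{lem:columns}.}
\label{fig:shorten}
\end{figure}

\begin{proof}
We work in the slab $k-\frac13\le t\le k+\frac43$ of $V$. It is disjoint from its translates under $g$, since $n\ge2$, and whatever we do in it is repeated in each translate.

(a) The two strands move on disjoint tracks, so changing the order in which they move is a braid isotopy.

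(b) Let $C_k=(a\to b)$ and $C_{k+1}=(c\to d)$ cross at $P$. Move the two strands simultaneously, so that they reach $P$ at the same instant. This gives a singular braid with one transverse double point in the slab. Its two resolutions, in which one strand or the other goes first, are $B(D)$ and $B(D')$. In its oriented smoothing the strands follow the paths $aPd$ and $cPb$, pushed apart at $P$. These paths straighten to the disjoint chords $a\to d$ and $c\to b$ (Figure \ref{fig:shorten}). Let $D_0$ have these chords in place of $C_k$ and $C_{k+1}$. The inequality is then \eqref{eqn:delta}, and $D_0$ is shorter because
\[|ad|+|cb|<|aP|+|Pd|+|cP|+|Pb|=|ab|+|cd|.\]

(c) The common endpoint $b$ is the head of one chord and the tail of the other. So the chords are $a\to b$ and $b\to c$ in some order, with $b\ne a,c$. Let $D_0$ have the single letter $a\to c$ in place of these two. It is a grid word whose rows are those of $D$ without the orbit of $b$, and it is shorter because $|ac|<|ab|+|bc|$. The other strands avoid the triangle $abc$.

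Suppose first that we can take $C_k=(a\to b)$. Then a single strand travels from $a$ to $b$ to $c$, and $b$ is vacant outside the slab. Straightening this path is a braid isotopy from $B(D)$ to $B(D_0)$, also when $a=c$. Hence $\delta(D)=\delta(D_0)$.

Otherwise $C_k=(b\to c)$ and $C_{k+1}=(a\to b)$ with $a\ne c$, and a strand rests at $b$ at all times outside the slab. Let $\wt B_0$ be the union of $\wt B(D_0)$ and the $p$ circles $U_{\rho^jb}$. These circles bound disjoint disks in $W$, so adding them does not change the writhe. In the slab, $\wt B(D)$ and $\wt B_0$ differ only in the motion of two strands within the triangle $abc$. Follow the vector from the strand that starts at $b$ to the strand that starts at $a$. In $\wt B_0$ it runs straight from $a-b$ to $c-b$. In $\wt B(D)$ it runs from $a-b$, through $(a-b)+(b-c)$, to $b-c$. Each turns through less than $\pi$, and the final vectors are opposite. So the two braids differ by one half twist.

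Thus $B(D)$ is a Markov stabilization of $B(D_0)$: it is the band sum of $B(D_0)$, along a half-twisted band in the slab, with the boundary of a meridian disk of $W$. The two links are therefore isotopic in $L(p,q)$. In the cover, $m$ has grown by $p$ and $w$ has changed by $\pm p$. Hence $\delta(D)=\delta(D_0)-1\pm1\le\delta(D_0)$.
\end{proof}

Rows need to be exchanged only in a case where this is an isotopy. It is a non-interleaving commutation in the sense of \cite{C2}, and we check it directly.

\begin{lem}
Let $r$ and $r'$ be neighboring rows of $D$ in different orbits. Suppose that a strand rests at $r'$ throughout the stay of a strand at $r$, including its arrival and its departure. Then interchanging $\rho^jr$ and $\rho^jr'$ in all the chords, for every $j$, does not change $\delta$.
\label{lem:rows}
\end{lem}

\begin{proof}
With a straight cut, separate from $\Delta$ a cap $E$ that contains $r$ and $r'$ and no other row, so that the caps $\rho^jE$ are disjoint. Slide $r$ through the interior of $E$ to a point of $\bd\Delta$ just beyond $r'$. Carry along the resting strand and the ends of its two chords, keeping them straight, and do the same in every $\rho^jE$. Since $\Delta\setminus E$ is convex, a strand can enter $E$ only along a chord with an end at $r$ or $r'$. By hypothesis the chords at $r'$ are not traversed during the stay at $r$. So no collision occurs, and the slide is a $g$-equivariant braid isotopy. Restoring the spacing of the rows completes the interchange.
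\end{proof}

\section{Bennequin-type bounds in $L(p,q)$}
\label{sec:bounds}

We first prove a version of Theorem \ref{thm:main} in which any simple diagrams may serve as the trivial ones.

\begin{thm}
Let $i$ satisfy \eqref{eqn:skein}. Suppose that every type is represented by some simple diagram with $\delta\le0$. Then $\slq(L_t)\le-i(L)$ for every positive transverse representative $L_t$ of every link $L$.
\label{thm:general}
\end{thm}

\begin{proof}
By Section \ref{sec:prelim} it suffices to show that $\delta\le0$ for all grid words. Suppose that some word has $\delta>0$, and let $R$ be its set of rows. Only finitely many grid words have their rows in $R$. Among those with $\delta>0$, call the shortest ones \emph{minimal}. Let $D=C_1\cdots C_n$ be minimal.

\medskip
\noindent{\bf Claim 1:} Any word obtained from $D$ by permuting its letters, and applying a power of $\rho$ to each, is minimal.

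\smallskip
In a minimal word, consecutive letters have no common endpoint, by Lemma \ref{lem:columns}(c). By parts (a) and (b), transposing them gives another minimal word, since $\delta(D_0)\le0$. So all permutations are allowed. The word $C_2\cdots C_n(\rho C_1)$ is minimal too, since it gives the same braid shifted in time. Together with the permutations, this lets us apply $\rho$ to any one letter.

\medskip
\noindent{\bf Claim 2:} $D$ is simple.

\smallskip
Suppose that the head and the tail of some letter $C_k$ lie in different orbits. Then its head is the tail of $\rho^jC_l$ for some $j$ and some other letter $C_l$. By Claim 1 there is a minimal word that begins with $C_k(\rho^jC_l)$. This contradicts Lemma \ref{lem:columns}(c).

\medskip
\noindent{\bf Claim 3:} Every simple word with the same rows and the same type as $D$ is minimal.

\smallskip
Let $r_1,\dots,r_n$ be consecutive rows, one from each orbit. The chord with head $r_j$ has tail $\rho^{-\lambda_j}r_j$ for a unique $\lambda_j\in\{1,\dots,p\}$, and its length depends only on $\lambda_j$. Since $C_{k+\lambda n}=\rho^\lambda C_k$, the stay at $r_j$ lasts for time $\lambda_jn$. The corresponding component therefore winds $\lambda_j$ times around the solid torus $V/\langle g\rangle$, whose core generates $H_1(L(p,q))$. So the multiset of the $\lambda_j$ records the type. By Claim 1, all simple words with these rows and the sequence $(\lambda_1,\dots,\lambda_n)$ are minimal. It remains to transpose two unequal neighbors in this sequence.

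Call their values $\lambda<\lambda'$ and their rows $r$ and $r'$. Choose the minimal word so that its first letter has head $r'$ and its second letter has head $r$. The stays at $r'$ and at $r$ are then the intervals
\[[1,\ 1+\lambda'n]\qquad\text{and}\qquad[2,\ 2+\lambda n].\]
Since $n\ge2$, the second lies in the interior of the first. By Lemma \ref{lem:rows}, interchanging the two rows preserves $\delta$. It also preserves the length, and it transposes $\lambda$ and $\lambda'$. This proves the claim.

\medskip
Every simple diagram of the same type as $D$ has grid number $n$, so it can be drawn on the rows of $D$. By Claim 3 it has $\delta>0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda_\tau$ be the Legendrian link of the diagram of a trivial link $\tau$. By the definition of $T(\tau)$,
\[\slq(T_\pm(\Lambda_\tau))\le\slq(T(\tau))\le-i(\tau).\]
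The trivial link diagrams are simple and represent every type. So the inequality for $T_+$ and Theorem \ref{thm:general} settle the case of positive $L_t$.

If $L_t$ is negative, consider the invariant $i^*(L)=i(-L)$, which also satisfies \eqref{eqn:skein}. Exchanging $O$ and $X$ in the trivial link diagrams again gives simple diagrams of every type, and
\[\slq(T_+(-\Lambda_\tau))=\slq(T_-(\Lambda_\tau))\le-i^*(-\tau).\]
Theorem \ref{thm:general}, applied to $i^*$ and the positive link $-L_t$, now gives $\slq(L_t)=\slq(-L_t)\le-i^*(-L)=-i(L)$.
\end{proof}

\begin{rem}
We used \eqref{eqn:skein} only for triples that come from two adjacent interleaving columns, which is how skein triples are presented in \cite{C2}. Also, the proofs only compare values of $i$ after adding constants, so $i$ may take values in $\mathbb R\cup\{-\infty\}$.
\label{rem:values}
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:FWM}]
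We argue as in \cite{C2}. Put $i=(1-e)/p$, with $i=-\infty$ if the polynomial vanishes. The relation
\[a^{-p}J_{p,q}(L_+)-a^pJ_{p,q}(L_-)=zJ_{p,q}(L_0)\]
gives $e(L_\pm)\ge\min\bigl(e(L_\mp)\pm2p,\ e(L_0)\pm p\bigr)$, which is \eqref{eqn:skein}. The null-homotopic components of a trivial link are split unknots. Adding one multiplies $J_{p,q}$ by $(a^{-p}-a^p)/z$, so it lowers both $-i(\tau)$ and $\slq(T(\tau))$ by $1$. By the normalization, these two numbers agree for all trivial links, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Computations}
\label{sec:comput}

Both shortenings can already be seen in $L(2,1)$. Label the fourth roots of unity $0,1,2,3$ counterclockwise, so that $\rho$ adds $2$ modulo $4$, and consider
\[D_+=(1\to3)(0\to2),\qquad D_-=(0\to2)(1\to3),\qquad D_0=(0\to3)(1\to2).\]
The words $D_\pm$ are simple, of the same type, and of length $4$. Their two chords cross, and smoothing gives $D_0$, of length $2\sqrt2$. The three lifted braids have two strands and writhes $2$, $-2$ and $0$. By Proposition \ref{prop:formula}, the rational self-linking numbers are $0$, $-2$ and $-1$.

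A shift in time turns $D_0$ into $(1\to2)(2\to1)$. These two letters merge into the degenerate chord $1\to1$, which represents the unknot. So once the bound is known for the unknot, \eqref{eqn:delta} shows that it holds for $D_+$ if and only if it holds for $D_-$. Either diagram may serve as the trivial one of its type, as Theorem \ref{thm:general} asserts.

\begin{thebibliography}{99}

\bibitem{BE}
K.~L. Baker and J.~B. Etnyre, \emph{Rational linking and contact geometry}, Perspectives in Analysis, Geometry, and Topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 19--37.

\bibitem{BG}
K.~L. Baker and J.~E. Grigsby, \emph{Grid diagrams and Legendrian lens space links}, J. Symplectic Geom. \textbf{7} (2009), no.~4; arXiv:0804.3048.

\bibitem{Bnn}
D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{C1}
C.~R. Cornwell, \emph{A polynomial invariant for links in lens spaces}, arXiv:1002.1543.

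\bibitem{C2}
C.~R. Cornwell, \emph{Bennequin type inequalities in lens spaces}, arXiv:1002.1546.

\bibitem{Cr}
P.~R. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{D}
I.~A. Dynnikov, \emph{Arc-presentations of links: monotonic simplification}, Fund. Math. \textbf{190} (2006), 29--76.

\bibitem{E}
Y.~Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds}, Topological Methods in Modern Mathematics, 1993, 171--193.

\bibitem{Et}
J.~B. Etnyre, \emph{Legendrian and transversal knots}, Handbook of Knot Theory, Elsevier, 2005, 105--185.

\bibitem{FW}
J.~Franks and R.~F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{FT}
D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997), 1025--1053.

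\bibitem{KN}
T.~Khandhawit and L.~Ng, \emph{A family of transversely nonsimple knots}, Algebr. Geom. Topol. \textbf{10} (2010), 293--314; arXiv:0806.1887.

\bibitem{M}
H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{Ng}
L.~Ng, \emph{A skein approach to Bennequin type inequalities}, Int. Math. Res. Not. (2008); arXiv:0709.2141.

\bibitem{NT}
L.~Ng and D.~Thurston, \emph{Grid diagrams, braids, and contact geometry}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 120--136; arXiv:0812.3665.

\bibitem{Ruth}
D.~Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006).

\bibitem{TN}
L.~Tovstopyat-Nelip, \emph{GRID invariants in universally tight lens spaces}, arXiv:1809.07272.

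\end{thebibliography}

\end{document}
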